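\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amsthm,amssymb,hyperref}

\title{Optimal Deterministic Algorithms for\\ Higher-Order Voronoi Diagrams in the Plane\\ and $k$-Levels in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\TTT}{\mathcal{T}}

\begin{document}

\maketitle
\begin{abstract}
We show that the order-$k$ Voronoi diagram of $n$ points in the plane can be constructed \emph{deterministically} in optimal $O(n\log n+nk)$ time. Chan, Cheng, and Zheng (SODA'24) reached this bound in expectation, using randomization and precomputed decision trees, while the best deterministic bound was $O(n\log n+nk\log k)$. Our algorithm is a direct divide-and-conquer. It rests on a new kind of hierarchical cutting, in which every cell has just one facet that is neither vertical nor contained in an input plane.

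We also remove the convex position hypothesis that underlies the Voronoi problem. The $k$-level of $n$ \emph{arbitrary} planes in three dimensions can be constructed deterministically in $O(n\log n+f(n,k))$ time, where $f(n,k)$ is the maximum possible size of such a level. This is worst-case optimal for all $n$ and $k$, even though the order of growth of $f(n,k)$ is unknown. No such algorithm was known before, with or without randomization.
\end{abstract}

\section{Introduction}

The \emph{order-$k$ Voronoi diagram} of a set $P$ of $n$ points in $\R^2$ groups the points of the plane according to their $k$ nearest neighbors in $P$. It was introduced by Shamos and Hoey (FOCS'75)~\cite{ShamosH75}, and Lee~\cite{Lee82} showed that its size is $\Theta(nk)$ for $k\le n/2$. Together with the usual $\Omega(n\log n)$ lower bound, this makes $O(n\log n+nk)$ the best construction time that one can hope for.

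Table~\ref{tbl} lists the main steps toward this goal. On the randomized side, the incremental algorithm of Agarwal, de Berg, Matou\v sek, and Schwarzkopf (SoCG'94)~\cite{AgarwalBMS98} was improved by Chan~\cite{Chan00} and by Ramos (SoCG'99)~\cite{Ramos99}. Chan, Cheng, and Zheng (SODA'24)~\cite{ChanCZ24} then attained $O(n\log n+nk)$ expected time. They use Ramos's randomized construction to reach tiny subproblems, and solve these with a decision tree, in the manner of Chan and Zheng~\cite{ChanZ22}, that guesses each answer and verifies it. On the deterministic side, the best bound has been $O(n\log n+nk\log k)$, obtained by Chan and Tsakalidis (SoCG'15)~\cite{ChanT16} from their optimal algorithm for shallow cuttings.

\paragraph{New result.}
We give a deterministic algorithm that takes $O(n\log n+nk)$ time in the worst case (Theorem~\ref{thm:voronoi}). It handles farthest-point diagrams too, so the diagram of any order $k$ is obtained in optimal $O(n\log n+k(n-k))$ time. The algorithm needs no decision trees, verification step, or dynamic convex hulls. As usual, we work on a real RAM and assume general position.

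\begin{table}[ht]
\centering\small
\begin{tabular}{|ll|ll|}\hline
authors & & run time & \\\hline
Lee '82 & \cite{Lee82} & $O(nk^2\log n)$ & det.\\
Chazelle and Edelsbrunner (SoCG'85) & \cite{ChazelleE87} & $O(n^2+nk\log^2n)$ & det.\\
Agarwal et al.\ (SoCG'94) & \cite{AgarwalBMS98} & $O(n\log^3n+nk\log n)$ & rand.\\
Agarwal and Matou\v sek '95 & \cite{AgarwalM95} & $O(n^{1+\eps}k)$ & det.\\
Chan (FOCS'98) & \cite{Chan00} & $O(n\log n+nk\log k)$ & rand.\\
Ramos (SoCG'99) & \cite{Ramos99} & $O(n\log n+nk2^{O(\log^*k)})$ & rand.\\
Chan and Tsakalidis (SoCG'15) & \cite{ChanT16} & $O(n\log n+nk\log k)$ & det.\\
Chan, Cheng, and Zheng (SODA'24) & \cite{ChanCZ24} & $O(n\log n+nk)$ & rand.\\
new & & $O(n\log n+nk)$ & det.\\\hline
\end{tabular}
\caption{Selected deterministic and randomized algorithms for the planar order-$k$ Voronoi diagram, $k\le n/2$. See \cite{ChanCZ24} for a complete list.}\label{tbl}
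\end{table}

\paragraph{Technical challenges and overview.}
By known reductions, the task is to construct one level in an arrangement of $n$ planes in convex position in $O(n^2)$ time. We start from Chazelle's hierarchical cuttings~\cite{Chazelle93}. A cell met by $t$ planes is cut into subcells met by $t/r$ planes each, for a constant $r$, and subcells that are far from the level are dropped. Chan, Cheng, and Zheng~\cite[Section~5]{ChanCZ24} used this scheme for arbitrary planes, and pointed out that it loses extra factors when the target bound is quadratic.

The loss arises as follows. We want only $O(n^2/t^2)$ cells at scale $t$. The cells that contain $\Omega(t^3)$ vertices of the arrangement can be charged to those vertices. But a cell with few vertices may still produce $\Theta(r^2)$ subcells along its boundary, and the hidden constant is multiplied in at every scale. We will arrange for such a cell to produce only $O(r^{4/3}\log^3r)$ subcells \emph{near the level}.

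On a vertical facet, a saving of this kind follows from Dey's bound for planar levels~\cite{Dey98}. In convex position the same holds for a facet lying in an input plane. On any other facet it can fail, since the input planes induce halfplanes of both orientations, and quadratically many crossings can have the same level (see~\cite{Chan10b}). The standard triangulations create many such facets. The vertical decomposition creates none, but it can have quadratic size even within a single cell.

Our solution is to allow exactly \emph{one} uncontrolled facet per cell. This is enough freedom to decompose a convex polytope into a near-linear number of pieces. It also costs nothing: a line passing through a cell meets the boundary twice, so it can always be counted on one of the other facets.

\paragraph{More results.}
For arbitrary planes in $\R^3$, the maximum size $f(n,k)$ of the $k$-level is unknown. For $k\le n/2$ it lies between T\'oth's lower bound $nk2^{\Omega(\sqrt{\log k})}$~\cite{Toth01} and the upper bound $O(nk^{3/2})$ of Sharir, Smorodinsky, and Tardos~\cite{SharirST01}. There is no reason to regard the latter as final; in the plane, a recent preprint reports a power saving over Dey's bound for halving lines~\cite{OpenAI26}. The algorithm of \cite{ChanCZ24} for arbitrary planes takes $O(n\log n+nk^{3/2})$ time, and its analysis depends on that particular upper bound. The output-sensitive algorithm of \cite{AgarwalM95,Chan20} spends $O(\log^4k)$ time per vertex.

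In Section~\ref{sec:arbitrary} we obtain $O(n\log n+f(n,k))$ deterministic time (Theorem~\ref{thm:arbitrary}), which is optimal in the worst case whatever $f(n,k)$ turns out to be. We derive it from a bound that holds instance by instance: a level can be built in time proportional to $n^2$ plus the largest average size of a band of levels centered at it (Theorem~\ref{thm:band}).

\paragraph{Applications.}
We mention two immediate consequences.
\begin{itemize}
\item By the reduction of Aggarwal, Imai, Katoh, and Suri~\cite{AggarwalIKS91}, a $k$-point subset of minimum variance among $n$ planar points can be found deterministically in $O(n\log n+nk)$ time.
\item Order-$k$ \emph{power diagrams} in the plane correspond to levels of arbitrary planes~\cite{Aurenhammer87}, so they can be constructed deterministically in worst-case optimal time.
\end{itemize}

\section{Preliminaries}

Let $H$ be a set of $n\ge3$ nonvertical planes in $\R^3$ in \emph{general position}: any three meet in a single point, called a \emph{vertex}, and no four share a point. For $A\subseteq H$, let $\ell_A(p)$ be the number of planes of $A$ strictly below the point $p$. We call $\ell(p)=\ell_H(p)$ the \emph{level of $p$}. The \emph{$k$-level} is the graph of the function that returns the $(k+1)$-st smallest height of the planes over a point $(x,y)$. Its vertices are the vertices of level $k-2$, $k-1$, or $k$. We output it as a doubly connected edge list.

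The set $H$ is in \emph{convex} (resp.\ \emph{concave}) \emph{position} if each of its planes has a point strictly below (resp.\ above) all the others. The lifting map turns $n$ points in $\R^2$ into $n$ planes in convex position, and their order-$k$ Voronoi diagram is the projection of the edges of the $k$-level that have level $k-1$~\cite{EdelsbrunnerS86}. Reflecting the $z$-axis gives concave position and the farthest-point diagram.

Given $H$ and $k$, let $F(w)$ be the number of vertices $v$ with $|\ell(v)-k|\le w$, and put
\[
\bar f=\max_{w\ge1}F(w)/w .
\]
In convex position every level has $O(n^2)$ vertices~\cite{ClarksonS89,Lee82}, so $\bar f=O(n^2)$.

Chan's reduction through shallow cuttings, made deterministic by Chan and Tsakalidis, lets us ignore the dependence on $k$:

\begin{lemma}[\cite{Chan00,ChanT16}]\label{lem:shallow}
Let $T(m)=\Omega(m^2)$ be nondecreasing. Suppose that any level of any $m$ planes in arbitrary (resp.\ convex, concave) position can be constructed deterministically in $T(m)$ time. Then, for $k\ge1$, the $k$-level of $n$ such planes can be constructed deterministically in $O(n\log n+(n/k)\,T(O(k)))$ time.
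\end{lemma}

Dey~\cite{Dey98} proved that any $j$ consecutive levels of $m$ lines in $\R^2$ have $O(m^{4/3}j^{2/3})$ vertices in total. We apply this to cross sections. Viewing each input plane as a two-dimensional level problem goes back to Chazelle and Edelsbrunner~\cite{ChazelleE87}.

\begin{lemma}\label{lem:slice}
Let $A\subseteq H$, and let $I$ be a set of $j\ge1$ consecutive integers. Let $W$ be a vertical plane or, if $H$ is in convex position, a plane of $H$. Then there are $O(|A|^{4/3}j^{2/3})$ pairs of planes of $A$ whose common line meets $W$ in a single point $p$ with $\ell_A(p)\in I$.
\end{lemma}
\begin{proof}
If $W$ is vertical, apply Dey's bound to the lines $g\cap W$, $g\in A$. Degeneracies are removed by a slight perturbation of $W$, which preserves each crossing and changes its level by at most one.

If $W\in H$, take a point $o\in W$ strictly below the other planes. For $p\in W$, the number $\ell_A(p)$ counts the lines $g\cap W$, $g\in A\setminus\{W\}$, that separate $p$ from $o$. Apply a projective transformation that sends a generic line through $o$ to infinity and $o$ to the vertical direction. The segment $po$ becomes a downward or an upward ray, according to the side of that line on which $p$ lies. Apply Dey's bound once for each side.
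\end{proof}

An \emph{interval} is a convex subset of a specified line; it may be open, unbounded, or a single point. A plane \emph{hits} the interval if it meets the line in exactly one point and this point lies in the interval. Let $G\subseteq H$. A subset $A\subseteq G$ is an \emph{$\eta$-approximation} of $G$ if, for every interval, the fractions of $A$ and of $G$ that hit it differ by at most $\eta$. Taking downward rays, we get
\begin{equation}\label{eq:approx}
\bigl|\,\ell_A(p)/|A|-\ell_G(p)/|G|\,\bigr|\le\eta\qquad\mbox{for all }p.
\end{equation}
A subset is an \emph{$\eta$-net} of $G$ if some plane in it hits each interval that is hit by more than $\eta|G|$ planes of $G$. This range space has constant VC-dimension and a polynomial-time subsystem oracle, so the following standard results apply.

\begin{lemma}[\cite{ChazelleM96,HausslerW87,Matousek95}]\label{lem:approx}
Let $0<\eta\le1/2$. An $\eta$-approximation of $G$ of size $O(\eta^{-2}\log(1/\eta))$ can be computed deterministically in $|G|\,(1/\eta)^{O(1)}$ time. A suitable number $O(\eta^{-1}\log(1/\eta))$ of independent uniform draws from $G$ form an $\eta$-net with probability at least $9/10$.
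\end{lemma}

Approximations also estimate numbers of vertices, as Chazelle~\cite{Chazelle93} observed:

\begin{lemma}\label{lem:product}
Let $A$ be an $\eta$-approximation of $G$, and let $U\subseteq\R^3$ meet every line in at most $s$ disjoint intervals. Call a triple of planes \emph{good} if they are distinct and their vertex is in $U$. The fractions of good triples in $A^3$ and in $G^3$ differ by at most $3s\eta$. For any $h\in H$, the fractions in $\{h\}\times A^2$ and in $\{h\}\times G^2$ differ by at most $2s\eta$.
\end{lemma}
\begin{proof}
Replace $G$ by $A$ in one coordinate at a time. Fix the two other planes. If they are equal, no triple is good. Otherwise the triple is good exactly when the remaining plane hits one of at most $s$ disjoint intervals on their common line. So each replacement changes the fraction by at most $s\eta$.
\end{proof}

\section{Cutting into Anchored Prisms}\label{sec:prisms}

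In this section we describe our cells and a single step of the divide-and-conquer. To \emph{cut} a polytope is to write it as a union of closed pieces with disjoint interiors. A plane \emph{crosses} a convex set if the set has points strictly on both sides of it.

A \emph{prism} is a set with nonempty interior of the form
\[
\Delta=\{(x,y,z):\ (x,y)\in\tau,\ \ \beta^-(x,y)\le z\le\beta^+(x,y)\},
\]
where $\tau$ is a closed triangle and $\beta^\pm$ are affine functions with $\beta^-\le\beta^+$ on $\tau$. The graphs of $\beta^-$ and $\beta^+$ over $\tau$ are its \emph{floor} and \emph{ceiling}. The three vertical planes through the sides of $\tau$ are its \emph{walls}.

The following lemma replaces the vertical decomposition.

\begin{lemma}\label{lem:decomp}
Let $C$ be a three-dimensional convex polytope with $q$ vertices, in which at most one nonvertical facet is declared \emph{forbidden}. We can cut $C$ into $O(q\log q)$ prisms, each having its floor or its ceiling inside a facet of $C$ that is not forbidden.
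\end{lemma}
\begin{proof}
By symmetry, assume that the forbidden facet, if any, is a lower facet. Let $S$ be the $xy$-projection of $C$, and let $S_0\subseteq S$ be the projection of the forbidden facet (or $S_0=\emptyset$). Let $\psi^-\le\psi^+$ be the functions on $S$ that describe the lower and upper boundaries of $C$.

Triangulate the convex polygon $S$ by repeatedly cutting off every other vertex, as in the Dobkin--Kirkpatrick hierarchy~\cite{DobkinK83}. There are $O(\log q)$ rounds, and the diagonals of one round lie on the boundary of a convex polygon. Hence any segment crosses $O(\log q)$ diagonals. Lift each vertex of $S$ to a point of $C$, and interpolate linearly over the triangles. This gives a function $\varphi$ on $S$, and $\psi^-\le\varphi\le\psi^+$ by convexity. On $S_0$, redefine $\varphi$ to be $\psi^-$.

To cut the part $\varphi\le z\le\psi^+$, overlay the triangulation, the boundary of $S_0$, and the projected upper edges of $C$. Each projected edge of $C$ crosses $O(\log q)$ diagonals, and each projected upper edge crosses the boundary of the convex polygon $S_0$ at most twice. So the overlay has size $O(q\log q)$. Triangulate it. Over the interior of each triangle both $\varphi$ and $\psi^+$ are affine, and we get a prism whose ceiling lies in an upper facet.

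To cut the part $\psi^-\le z\le\varphi$, overlay the triangulation of $S$ with the projected lower edges, which again gives size $O(q\log q)$, and triangulate. Each triangle outside $S_0$ yields a prism whose floor lies in a lower facet that is not forbidden. In both parts we omit pieces with empty interior.
\end{proof}

Now fix $H$ and $k$. A prism is \emph{anchored} if its floor or its ceiling, designated as the \emph{anchor facet}, lies in a plane of $H$. This plane is the \emph{anchor}. To get started, we also allow a \emph{dummy} anchor, provided that no plane of $H$ meets the anchor facet. The other of the floor and ceiling is the \emph{free facet}.

Let $H_\Delta$ be the set of planes of $H$ that meet the closed prism $\Delta$, and let $c_\Delta$ be the number of planes strictly below all of $\Delta$. Every point of $\Delta$ has level in $[c_\Delta,\,c_\Delta+|H_\Delta|]$. We call $\Delta$ \emph{alive} if this range meets $[k-2,k]$. A prism containing a vertex of the $k$-level is alive, and
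\begin{equation}\label{eq:alive}
|\ell(p)-k|\le|H_\Delta|+2\qquad\mbox{for every point $p$ of an alive prism $\Delta$.}
\end{equation}
Finally, let $X(\Delta)$ be the number of vertices of $H$ in the interior of $\Delta$, and let $Y(\Delta)$ be the number in the relative interior of its anchor facet.

Here is our main lemma. The subset $G$ is needed only in Section~\ref{sec:arbitrary}.

\begin{lemma}[Branching lemma]\label{lem:branch}
There are constants $r\ge4$, $\eps>0$, and $D$ with the following property. Suppose we are given an anchored prism $\Delta$, together with $H_\Delta$ and $c_\Delta$, where $m=|H_\Delta|\ge36r$, and a subset $G\subseteq H_\Delta$ with $|H_\Delta\setminus G|\le m/(4r)$. In $O(m)$ deterministic time we can cut $\Delta$ into at most $D$ anchored prisms $\xi$, and compute all $H_\xi$ and $c_\xi$, so that:
\begin{enumerate}
\item[(a)] $|H_\xi|\le m/r$ for every $\xi$;
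\item[(b)] either the anchor facet of $\xi$ is contained in that of $\Delta$, or the anchor of $\xi$ is a plane of $G$ that crosses $\Delta$;
\item[(c)] if $X(\Delta)\le\eps m^3$, and in addition $H$ is in convex position or $Y(\Delta)\le\eps m^2$, then at most $r^2/2$ of the prisms $\xi$ are alive.
\end{enumerate}
\end{lemma}
\begin{proof}
The constant $r$ will be fixed at the end, and the constants hidden in the size estimates below do not depend on it. Let $\delta=1/(120r)$. Let $a=O(r\log r)$, with $a\ge r$, be the number of draws needed for a $\delta$-net in Lemma~\ref{lem:approx}. Set $\eps=1/(1000a^3)$, so that $\eps\le\delta$.

\paragraph{The procedure.}
Compute an $\eps$-approximation $A$ of $G$, of constant size. For every $R\subseteq A$ with $|R|\le a$, cut $\Delta$ by the planes of $R$ into convex \emph{cells}. Apply Lemma~\ref{lem:decomp} to each cell, forbidding the facet that lies in the free facet of $\Delta$, if there is one. Every other nonvertical facet of a cell lies in the anchor facet of $\Delta$ or in a plane of $R$ that crosses $\Delta$. So the resulting prisms are anchored and satisfy (b), and their number is bounded by a constant $D$. Compute $H_\xi$ and $c_\xi$ for all of them by scanning $H_\Delta$. Among the choices of $R$ that satisfy (a), return one with the fewest alive prisms.

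This takes $O(m)$ time. It remains to show that a good choice of $R$ exists, and for this we may choose $R$ at random.

\paragraph{Nets satisfy (a).}
Suppose that $R$ is a $\delta$-net of $A$. A segment within a cell is crossed by no plane of $R$. It is therefore crossed by at most $(\delta+\eps)|G|\le m/(60r)$ planes of $G$. A plane that meets a prism $\xi$ either crosses one of the at most 15 segments joining its corners, or contains one of its at most 6 corners. No point lies in more than three planes, so
\[
|H_\xi|\ \le\ 15\cdot\frac{m}{60r}+\frac{m}{4r}+18\ \le\ \frac mr .
\]

Still assuming that $R$ is a net, call a cell \emph{relevant} if it contains an alive prism. The levels of two points in one cell differ by at most $m/(60r)+m/(4r)+3$. By (\ref{eq:alive}), every point $p$ of a relevant cell has $|\ell(p)-k|\le2m/r$. On $\Delta$, the functions $\ell-c_\Delta$ and $\ell_G$ differ by at most $m/(4r)$. Since $|G|\ge m/2$, inequality (\ref{eq:approx}) gives a set $I$ of $O(|A|/r+1)$ consecutive integers, independent of $R$, such that
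\begin{equation}\label{eq:I}
\ell_A(p)\in I\qquad\mbox{for every point $p$ of a relevant cell.}
\end{equation}
Applying the approximation property to a generic point on one plane of $A$ gives $1/|A|\le\eps+1/|G|\le1/r$. Thus $|I|=O(|A|/r)$.

\paragraph{Choosing the sample.}
Assume the hypothesis of (c). The \emph{controlled planes} are the three walls of $\Delta$ and, if $H$ is in convex position, also the anchor of $\Delta$ unless it is the dummy. Call a pair of planes of $A$ \emph{exposed} if their common line meets some controlled plane in a single point $p$ with $\ell_A(p)\in I$. By Lemma~\ref{lem:slice}, there are $O(|A|^2/r^{2/3})$ exposed pairs.

Let $R$ consist of $a$ independent uniform draws from $A$. Each of the following fails with probability at most $1/10$.
\begin{enumerate}
\item[(i)] $R$ is a $\delta$-net of $A$.
\item[(ii)] $R$ contains $O(a^2/r^{2/3})$ exposed pairs. This is Markov's inequality.
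\item[(iii)] No vertex of $R$ lies in the interior of $\Delta$. Indeed, by Lemma~\ref{lem:product} with $s=1$, three random planes of $A$ form such a vertex with probability at most $6X(\Delta)/|G|^3+3\eps\le51\eps$, and $51\eps a^3<1/10$.
\item[(iv)] If $Y(\Delta)\le\eps m^2$ and the anchor is in $H$, then no two planes of $R$ form a vertex with the anchor in the relative interior of the anchor facet. Indeed, two random planes of $A$ do so with probability at most $2Y(\Delta)/|G|^2+2\eps\le10\eps$.
\end{enumerate}
Fix a set $R$ with all four properties.

\paragraph{Counting the alive prisms.}
Let $e$ be an edge of a relevant cell that passes through the interior of $\Delta$. It lies on the common line of two planes of $R$. By (iii), both of its endpoints are on the boundary of $\Delta$, so $e$ is the entire intersection of this line with $\Delta$. The line meets each supporting plane of $\Delta$ at most once. In particular, \emph{at least one endpoint $p$ of $e$ is not on the free facet}.

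The point $p$ is thus on a wall or in the relative interior of the anchor facet. The second case is impossible for a dummy anchor. For an anchor in $H$, it is excluded by (iv) unless $H$ is in convex position. So $p$ is always on a controlled plane, and by (\ref{eq:I}) the pair defining $e$ is exposed. Each pair defines at most one such edge, shared by at most four cells. By (ii), the relevant cells have $O(a^2/r^{2/3})$ such edges in total.

Next consider a vertex $v$ of a relevant cell. By (iii) it is on the boundary of $\Delta$. Suppose that $v$ is in the relative interior of a facet of $\Delta$. The cell has at least three edges at $v$, and at most two of them lie in that facet, so $v$ is an endpoint of an edge just counted. Otherwise $v$ is a corner of $\Delta$, or a point where a plane of $R$ meets an edge of $\Delta$ transversally. There are $O(a)$ such points, each in at most eight cells.

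The relevant cells therefore have $O(a+a^2/r^{2/3})=O(r^{4/3}\log^2r)$ vertices in total. By Lemma~\ref{lem:decomp}, they are cut into $O(r^{4/3}\log^3r)$ prisms. For a sufficiently large constant $r$, this is at most $r^2/2$.
\end{proof}

\section{Algorithm for Planes in Convex Position}\label{sec:convex}

We now apply the branching lemma recursively. Convex position plays no role until the last step of the analysis.

\paragraph{The algorithm.}
We first need a prism $\Delta_0$ with all vertices in its interior. Write the planes as $z=\alpha_ix+\beta_iy+\zeta_i$. By Cramer's rule, a bound on the coordinates of all vertices follows from the largest absolute value of a coefficient and the smallest area of a triangle spanned by the points $(\alpha_i,\beta_i)$. This area can be found in $O(n^2)$ time~\cite{EdelsbrunnerOS86}. Place the floor and ceiling of $\Delta_0$ far enough away that they meet no plane of $H$, and use the ceiling as a dummy anchor facet.

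Let $t_i=n/r^i$, and let $n_0\ge36r^2$ be a constant. We build a tree $\TTT$ whose nodes at depth $i$ form a set $\CCC_i$ of interior-disjoint, alive, anchored prisms with $|H_\Delta|\le t_i$. Start with $\CCC_0=\{\Delta_0\}$. As long as $t_i\ge n_0$, process each $\Delta\in\CCC_i$ as follows:
\begin{enumerate}
\item If $|H_\Delta|\le t_{i+1}$, make a copy of $\Delta$ its only child.
\item Otherwise, apply Lemma~\ref{lem:branch} with $G=H_\Delta$, and make the alive prisms the children of $\Delta$.
\end{enumerate}
At the last depth, every prism meets $O(1)$ planes, and the vertices of the $k$-level in it can be listed by brute force. Some care is needed to connect these vertices without paying a logarithmic factor for sorting.

\begin{lemma}\label{lem:assemble}
Given $\TTT$, we can construct the $k$-level in $O(n^2+|\TTT|)$ time.
\end{lemma}
\begin{proof}
Say that a prism \emph{owns} a point $p$ if $p+(\theta,\theta^2,\theta^3)$ is in its interior for all sufficiently small $\theta>0$. This can be tested in constant time. The points owned by a prism form a convex subset of it, and cutting the prism partitions this subset. Hence each vertex of the $k$-level is owned by exactly one node at each depth. Visit the nodes of the last depth from left to right. At each one, list the vertices of the $k$-level that it owns, and append each vertex to three lists, one for each pair of its planes.

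We next sort each list along the corresponding line. The list is already in the left-to-right order of the owners. With constant-time lowest common ancestor queries~\cite{HarelT84} on consecutive owners, the usual stack scan builds the subtree of $\TTT$ spanned by the owners, with nonbranching paths contracted, in time linear in the length of the list. Process this subtree bottom-up. At a leaf, sort its $O(1)$ vertices directly. At an internal node, the at most $D$ children own disjoint convex sets, so their sorted lists occupy disjoint intervals of the line. We order these lists by their first elements and concatenate them in $O(1)$ time.

The planes and the level of a vertex determine, in constant time, which of its six incident arrangement edges belong to the $k$-level, and their cyclic order. Such an edge ends at the next vertex of the appropriate sorted list, or is a ray if there is none. Every edge has at least one endpoint and every face has a connected boundary, so we obtain all edges and can trace all faces in linear time.
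\end{proof}

\paragraph{Running time analysis.}
Let $\mu_i=|\CCC_i|\,t_i^2$, so that $\mu_0=n^2$. Call a prism $\Delta\in\CCC_i$ handled by step~2 \emph{rich} if $X(\Delta)>\eps|H_\Delta|^3$. Such a prism has more than $\eps t_i^3/r^3$ vertices in its interior. By (\ref{eq:alive}), all of them have level within $2t_i$ of $k$. Since $F(2t_i)\le2t_i\bar f$ and the interiors are disjoint,
\begin{equation}\label{eq:rich}
\mbox{the number of rich prisms in $\CCC_i$ is } O(\bar f/t_i^2).
\end{equation}

Now suppose that $H$ is in convex position, so that $\bar f=O(n^2)$. A rich prism has at most $D$ children, and by Lemma~\ref{lem:branch}(c) every other prism has at most $r^2/2$. Thus $|\CCC_{i+1}|\le(r^2/2)|\CCC_i|+O(n^2/t_i^2)$, that is,
\[
\mu_{i+1}\ \le\ \mu_i/2+O(n^2).
\]
It follows that $\mu_i=O(n^2)$ for all $i$. A node at depth $i$ costs $O(t_i)$ time, so building $\TTT$ takes time
\[
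O\Bigl(\sum_i|\CCC_i|\,t_i\Bigr)\ =\ O\Bigl(\sum_i n^2/t_i\Bigr)\ =\ O(n^2).
\]
By Lemma~\ref{lem:assemble}, any level of $n$ planes in convex position can be constructed in $O(n^2)$ time. Reflection gives the same bound for concave position. With Lemma~\ref{lem:shallow}, we obtain:

\begin{theorem}\label{thm:voronoi}
For $k\ge1$, the $k$-level of $n$ planes in convex or concave position in $\R^3$ can be constructed deterministically in $O(n\log n+nk)$ time. So can the nearest-point and farthest-point order-$k$ Voronoi diagrams of $n$ points in $\R^2$.
\end{theorem}

\section{Algorithm for Arbitrary Planes}\label{sec:arbitrary}

Without convex position, Lemma~\ref{lem:slice} no longer controls the anchor facets, and we must bound the numbers $Y(\Delta)$ in another way. Since each vertex lies on only three planes, an average plane of $H_\Delta$ carries few of the vertices in $\Delta$ that are close to the $k$-level. We will use the subset $G$ in Lemma~\ref{lem:branch} to keep the exceptional planes from becoming anchors. (Chan~\cite{Chan10} sets aside planes with many conflicts in a similar spirit.) An anchor may be inherited through many generations, so it has to be good at many scales at once.

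Let $F_\Delta(w)$ be the number of vertices $v$ in the interior of $\Delta$ with $|\ell(v)-k|\le w$. Let $F_\Delta(h,w)$ be the number of those that lie on the plane $h$.

\begin{lemma}\label{lem:light}
There is a constant $\gamma\in(0,1)$ with the following property. Let $\Delta$ be a prism with $t/r<m=|H_\Delta|\le t$, and suppose that $Q=\lfloor\gamma\log_rt\rfloor\ge1$. In $O(t^{3/2})$ deterministic time we can find $G\subseteq H_\Delta$ with $|H_\Delta\setminus G|\le m/(4r)$ such that, for all $h\in G$ and $q=1,\ldots,Q$,
\[
F_\Delta(h,\,2t/r^q)\ =\ O\!\left(\frac{2^q}{t}\,F_\Delta(4t/r^q)+t^{2-\gamma}\right).
\]
\end{lemma}
\begin{proof}
Write $w_q=t/r^q$, and note that $w_q\ge t^{1-\gamma}$. Compute a $t^{-\gamma}$-approximation $B$ of $H_\Delta$, and put $\tilde\ell(p)=c_\Delta+(m/|B|)\,\ell_B(p)$. By (\ref{eq:approx}), $|\tilde\ell-\ell|\le w_q$ throughout $\Delta$. Let $U_q$ be the set of interior points $p$ of $\Delta$ with $|\tilde\ell(p)-k|\le3w_q$, and let $u_q(h)$ be the number of vertices on $h$ in $U_q$. Then
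\[
F_\Delta(h,2w_q)\le u_q(h)\qquad\mbox{and}\qquad\sum_{h\in H_\Delta}u_q(h)\le3F_\Delta(4w_q).
\]

The set $U_q$ meets every line in at most $s=2|B|+1$ disjoint intervals. Compute a $(t^{-\gamma}/s)$-approximation $A$ of $H_\Delta$. For each $h$ and $q$, let $e_q(h)$ be $m^2/2$ times the fraction of triples in $\{h\}\times A^2$ that form a vertex in $U_q$. By Lemma~\ref{lem:product},
\[
|e_q(h)-u_q(h)|\le t^{2-\gamma}.
\]
Both $A$ and $B$ have size $t^{O(\gamma)}$. So the approximations and all the estimates can be computed in $t^{1+O(\gamma)}$ time, which is $O(t^{3/2})$ for a sufficiently small $\gamma$.

For each $q$, discard the $\lfloor m/(4r2^q)\rfloor$ planes with the largest values of $e_q$. Let $G$ consist of the planes that are never discarded. At most $m/(4r)$ planes are lost. If $h\in G$, then more than $m/(4r2^q)$ planes $g$, counting $h$ itself, have $e_q(g)\ge e_q(h)$. One of them has $u_q(g)\le12r2^qF_\Delta(4w_q)/m$. Since $u_q(h)\le u_q(g)+2t^{2-\gamma}$ and $m>t/r$, the bound follows.
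\end{proof}

\begin{theorem}\label{thm:band}
The $k$-level of $n$ arbitrary planes in $\R^3$ can be constructed deterministically in $O(n^2+\bar f)$ time.
\end{theorem}
\begin{proof}
Run the algorithm of Section~\ref{sec:convex}, but in step~2 take $G$ from Lemma~\ref{lem:light} with $t=t_i$. We will choose $n_0$ large, and in particular so that $Q_i=\lfloor\gamma\log_rt_i\rfloor\ge1$ whenever $t_i\ge n_0$. The constants in the following counting argument do not depend on $n_0$.

\paragraph{Vertices on anchor facets.}
Fix a depth $j$ with $t_j\ge n_0$. Consider a prism $\Delta\in\CCC_j$ with anchor $h\in H$; prisms with the dummy anchor have $Y(\Delta)=0$. Trace its anchor facet up the tree using Lemma~\ref{lem:branch}(b). We reach an ancestor $\Delta^*\in\CCC_i$, $i<j$, at which $h$ was \emph{introduced}: $h$ crosses $\Delta^*$, belongs to the set $G$ of $\Delta^*$, and is the anchor of one of its children. Each node introduces at most $D$ planes.

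Because $h$ crosses $\Delta^*$, the relative interior of the anchor facet of $\Delta$ lies in the interior of $\Delta^*$. By (\ref{eq:alive}), each vertex counted by $Y(\Delta)$ is therefore counted by $F_{\Delta^*}(h,2t_j)$. A point lies in the relative interior of a facet on $h$ for at most two prisms of $\CCC_j$, one on each side. Hence
\[
\sum_{\Delta\in\CCC_j}Y(\Delta)\ \le\ 2\sum_{i<j}\ \sum_{\Delta^*\in\CCC_i}\ \sum_{h\ \mathrm{introduced\ at}\ \Delta^*}F_{\Delta^*}(h,2t_j).
\]
For a given $i$, let $q=\min\{j-i,\,Q_i\}$, so that $t_j\le t_{i+q}$. By Lemma~\ref{lem:light} and the disjointness of the interiors in $\CCC_i$, the contribution of depth $i$ is
\[
O\!\left(\frac{2^q}{t_i}\,F(4t_{i+q})+|\CCC_i|\,t_i^{2-\gamma}\right)\ =\ O\!\left((2/r)^q\,\bar f+t_i^{-\gamma}\mu_i\right).
\]
As $r\ge4$, we have $(2/r)^q\le2^{-(j-i)}+r^{-Q_i/2}=2^{-(j-i)}+O(t_i^{-\gamma/2})$. These terms sum to $O(1)$ over $i<j$, so
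\begin{equation}\label{eq:Y}
\sum_{\Delta\in\CCC_j}Y(\Delta)\ =\ O\Bigl(\bar f+\sum_{i<j}t_i^{-\gamma}\mu_i\Bigr).
\end{equation}

\paragraph{Running time analysis.}
By Lemma~\ref{lem:branch}(c), a prism $\Delta\in\CCC_j$ has more than $r^2/2$ children only if it is rich or $Y(\Delta)>\eps t_j^2/r^2$. In either case it has at most $D$ children. Bounding the number of these prisms by (\ref{eq:rich}) and (\ref{eq:Y}), we get
\[
\mu_{j+1}\ \le\ \mu_j/2+K\bar f+K\sum_{i<j}t_i^{-\gamma}\mu_i
\]
for a constant $K$ independent of $n_0$. The numbers $t_i$ in the sum form a geometric sequence and are at least $n_0$. We can thus choose $n_0$ so that $K\sum_{i<j}t_i^{-\gamma}\le1/4$. Induction then gives $\mu_j\le\max\{n^2,\,4K\bar f\}$ for all $j$.

A node at depth $j$ now costs $O(t_j^{3/2})$ time. The total is $O(\sum_j\mu_jt_j^{-1/2})=O(n^2+\bar f)$, and Lemma~\ref{lem:assemble} completes the construction.
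\end{proof}

Let $f(n,k)$ be the maximum number of vertices on the $k$-level of $n$ planes in general position, and let $f(n)=\max_kf(n,k)$. To turn Theorem~\ref{thm:band} into a worst-case optimal bound, we need a few properties of these functions. They follow from standard arguments (compare \cite{AgarwalACS98,Toth01}), which we include.

\begin{lemma}\label{lem:regular}
The function $f(\cdot)$ is nondecreasing. For $3\le k\le n/2$ and any constant integer $c\ge1$, we have
(a)~$f(k)=\Omega(k^2)$, (b)~$f(ck)=O(f(k))$, and (c)~$f(n,k)\ge\lfloor n/(2k)\rfloor\,f(k)$.
\end{lemma}
\begin{proof}
Adding planes far above or far below all existing vertices shows that $f(\cdot)$ is nondecreasing and that $f(2k,k)\ge f(k)$.

For (a), note that the $\binom k3$ vertices of $k$ planes are spread over $k$ levels.

For (b), take any $m\ge36r$ planes and apply Lemma~\ref{lem:branch} once to the prism $\Delta_0$. A vertex on the $j$-level lies in one of the at most $D$ pieces $\xi$, and it is then a vertex on the $(j-c_\xi)$-level of $H_\xi$. Hence $f(m)\le D\,f(\lfloor m/r\rfloor)$. Apply this a constant number of times.

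For (c), take a set $G$ of $2k$ affine functions whose graphs attain $f(2k,k)$, scaled so that all their vertices project into $[-\frac14,\frac14]^2$. For $i=1,\ldots,\lfloor n/(2k)\rfloor$, form the group of planes
\[
z=i^2-2ix+\theta\,g(x-i,y),\qquad g\in G.
\]
Since $i^2-2ix=(x-i)^2-x^2$, for small $\theta>0$ the $i$-th group lies below all other groups over the square $(i,0)+[-\frac14,\frac14]^2$. Over that square the $k$-level has $f(2k,k)$ vertices. Perturb into general position, and add planes far above to reach a total of $n$.
\end{proof}

For any $m$ planes we have $F(w)\le(2w+1)f(m)$, and so $\bar f\le3f(m)$. By Theorem~\ref{thm:band} and part (a), any of their levels can be built in $O(f(m))$ time. For $3\le k\le n/2$, Lemma~\ref{lem:shallow} and parts (b) and (c) then give the time bound
\[
O\bigl(n\log n+(n/k)\,f(O(k))\bigr)\ =\ O(n\log n+f(n,k)).
\]
For $k=1,2$, Lemma~\ref{lem:shallow} gives $O(n\log n)$, and $k=0$ is the dual of a convex hull problem. For $k>n/2$, reflection replaces $k$ by $n-1-k$ and does not change the value of $f$. We have proved:

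\begin{theorem}\label{thm:arbitrary}
For all $0\le k<n$, the $k$-level of $n$ arbitrary planes in $\R^3$ can be constructed deterministically in $O(n\log n+f(n,k))$ time, where $f(n,k)$ is the maximum size of such a level.
\end{theorem}

\section{Final Remarks}

The random sample in Lemma~\ref{lem:branch} appears only in the proof that a good choice exists; the algorithm finds one by exhaustive search in a set of constant size. The resulting constants are very large, and we make no claim of practicality.

Theorem~\ref{thm:voronoi} matches the output size on every input, apart from the $n\log n$ term. Theorem~\ref{thm:arbitrary} is optimal in the worst case, but it is not output-sensitive. Our algorithm pays for the levels near the $k$-level, and we cannot bound their size by the size of the $k$-level itself. Whether $O(n\log n)$ plus the actual output size is achievable for arbitrary planes remains open.

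The method is specific to three dimensions. For lines in $\R^2$, the corresponding bounds on the work at different depths do not form a geometric series. In $\R^d$ with $d\ge4$, we lack an analog of Lemma~\ref{lem:decomp}. That lemma also relies on convex cells, so it does not directly cover higher-order diagrams of more general sites (see \cite{BaeOP26} for recent work on these).

\small
\begin{thebibliography}{99}

\bibitem{AgarwalACS98}
P.~K. Agarwal, B.~Aronov, T.~M. Chan, and M.~Sharir.
On levels in arrangements of lines, segments, planes, and triangles.
{\em Discret. Comput. Geom.}, 19(3):315--331, 1998.

\bibitem{AgarwalBMS98}
P.~K. Agarwal, M.~de~Berg, J.~Matou\v{s}ek, and O.~Schwarzkopf.
Constructing levels in arrangements and higher order Voronoi diagrams.
{\em SIAM J. Comput.}, 27(3):654--667, 1998.

\bibitem{AgarwalM95}
P.~K. Agarwal and J.~Matou\v{s}ek.
Dynamic half-space range reporting and its applications.
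{\em Algorithmica}, 13(4):325--345, 1995.

\bibitem{AggarwalIKS91}
A.~Aggarwal, H.~Imai, N.~Katoh, and S.~Suri.
Finding $k$ points with minimum diameter and related problems.
{\em J. Algorithms}, 12(1):38--56, 1991.

\bibitem{Aurenhammer87}
F.~Aurenhammer.
Power diagrams: Properties, algorithms and applications.
{\em SIAM J. Comput.}, 16(1):78--96, 1987.

\bibitem{BaeOP26}
S.~W. Bae, N.~Oliver, and E.~Papadopoulou.
Abstract color Voronoi diagrams and circular sequences of color permutations.
In {\em Proc. 34th European Symposium on Algorithms (ESA)}, 2026. arXiv:2607.05383.

\bibitem{Chan00}
T.~M. Chan.
Random sampling, halfspace range reporting, and construction of $(\le k)$-levels in three dimensions.
{\em SIAM J. Comput.}, 30(2):561--575, 2000.

\bibitem{Chan10}
T.~M. Chan.
A dynamic data structure for 3-d convex hulls and 2-d nearest neighbor queries.
{\em J. ACM}, 57(3):16:1--16:15, 2010.

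\bibitem{Chan10b}
T.~M. Chan.
On the bichromatic $k$-set problem.
{\em ACM Trans. Algorithms}, 6(4):62:1--62:20, 2010.

\bibitem{Chan20}
T.~M. Chan.
Dynamic geometric data structures via shallow cuttings.
{\em Discret. Comput. Geom.}, 64(4):1235--1252, 2020.

\bibitem{ChanCZ24}
T.~M. Chan, P.~Cheng, and D.~W. Zheng.
An optimal algorithm for higher-order Voronoi diagrams in the plane: The usefulness of nondeterminism.
In {\em Proc. 35th ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 2024. arXiv:2310.15363.

\bibitem{ChanT16}
T.~M. Chan and K.~Tsakalidis.
Optimal deterministic algorithms for 2-d and 3-d shallow cuttings.
{\em Discret. Comput. Geom.}, 56(4):866--881, 2016.

\bibitem{ChanZ22}
T.~M. Chan and D.~W. Zheng.
Hopcroft's problem, log-star shaving, 2D fractional cascading, and decision trees.
In {\em Proc. 33rd ACM-SIAM Symposium on Discrete Algorithms (SODA)}, pages 190--210, 2022.

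\bibitem{Chazelle93}
B.~Chazelle.
Cutting hyperplanes for divide-and-conquer.
{\em Discret. Comput. Geom.}, 9:145--158, 1993.

\bibitem{ChazelleE87}
B.~Chazelle and H.~Edelsbrunner.
An improved algorithm for constructing $k$th-order Voronoi diagrams.
{\em IEEE Trans. Computers}, 36(11):1349--1354, 1987.

\bibitem{ChazelleM96}
B.~Chazelle and J.~Matou\v{s}ek.
On linear-time deterministic algorithms for optimization problems in fixed dimension.
{\em J. Algorithms}, 21(3):579--597, 1996.

\bibitem{ClarksonS89}
K.~L. Clarkson and P.~W. Shor.
Applications of random sampling in computational geometry, II.
{\em Discret. Comput. Geom.}, 4:387--421, 1989.

\bibitem{Dey98}
T.~K. Dey.
Improved bounds for planar $k$-sets and related problems.
{\em Discret. Comput. Geom.}, 19(3):373--382, 1998.

\bibitem{DobkinK83}
D.~P. Dobkin and D.~G. Kirkpatrick.
Fast detection of polyhedral intersection.
{\em Theor. Comput. Sci.}, 27:241--253, 1983.

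\bibitem{EdelsbrunnerOS86}
H.~Edelsbrunner, J.~O'Rourke, and R.~Seidel.
Constructing arrangements of lines and hyperplanes with applications.
{\em SIAM J. Comput.}, 15(2):341--363, 1986.

\bibitem{EdelsbrunnerS86}
H.~Edelsbrunner and R.~Seidel.
Voronoi diagrams and arrangements.
{\em Discret. Comput. Geom.}, 1:25--44, 1986.

\bibitem{HarelT84}
D.~Harel and R.~E. Tarjan.
Fast algorithms for finding nearest common ancestors.
{\em SIAM J. Comput.}, 13(2):338--355, 1984.

\bibitem{HausslerW87}
D.~Haussler and E.~Welzl.
$\eps$-nets and simplex range queries.
{\em Discret. Comput. Geom.}, 2:127--151, 1987.

\bibitem{Lee82}
D.-T. Lee.
On $k$-nearest neighbor Voronoi diagrams in the plane.
{\em IEEE Trans. Computers}, 31(6):478--487, 1982.

\bibitem{Matousek95}
J.~Matou\v{s}ek.
Approximations and optimal geometric divide-and-conquer.
{\em J. Comput. Syst. Sci.}, 50(2):203--208, 1995.

\bibitem{OpenAI26}
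OpenAI.
A power saving for planar halving lines.
Preprint, September 2026. \url{https://github.com/openai/math}.

\bibitem{Ramos99}
E.~A. Ramos.
On range reporting, ray shooting and $k$-level construction.
In {\em Proc. 15th Symposium on Computational Geometry (SoCG)}, pages 390--399, 1999.

\bibitem{ShamosH75}
M.~I. Shamos and D.~Hoey.
Closest-point problems.
In {\em Proc. 16th IEEE Symposium on Foundations of Computer Science (FOCS)}, pages 151--162, 1975.

\bibitem{SharirST01}
M.~Sharir, S.~Smorodinsky, and G.~Tardos.
An improved bound for $k$-sets in three dimensions.
{\em Discret. Comput. Geom.}, 26(2):195--204, 2001.

\bibitem{Toth01}
G.~T\'oth.
Point sets with many $k$-sets.
{\em Discret. Comput. Geom.}, 26(2):187--194, 2001.

\end{thebibliography}

\end{document}
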